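\documentclass[prl,floatfix,nofootinbib,twocolumn,aps,10pt]{revtex4-2}
\usepackage{amssymb,amsmath,bm,upgreek}
\usepackage[colorlinks,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\um}{\,\upmu\mathrm{m}}
\newcommand{\Ten}{\mathcal{T}}
\newcommand{\lc}{\ell_\mathrm{c}}
\newcommand{\Qi}{Q_\mathrm{i}}
\newcommand{\kB}{k_\mathrm{B}}
\newcommand{\amin}{\alpha_\mathrm{min}}
\newcommand{\lmin}{\lambda_\mathrm{min}}
\begin{document}

\title{Segmented nanoribbon rings for short-range gravity experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strained silicon nitride ribbons are promising suspensions for tests of gravity below $100\um$, but a heavy rigid test mass bends the ribbon sharply and caps its quality factor. We show that cutting the mass into $N$ segments reduces this loss as $1/N$, and we derive a lower bound on the thermal acceleration noise of such resonators. A hexagonal ring carrying 6~mg of tungsten in 480 segments has a calculated $Q=2.4\times10^9$ at 221~Hz, comes within a factor of 1.5 of the bound, and is decoupled by symmetry from every rigid motion of its frame. Allowing for extra damping, its noise is 46 times lower than that of the proposed silicon torsion microresonator with the same film and span, and 9.5 times lower than that of the tungsten version. With a $25\um$ separation and 30 days of data, we project sensitivity to gravitational-strength Yukawa forces down to a range of $8.1\um$ at room temperature, beyond the $10\um$ projected for the torsion device at 100~mK. These are analytic projections that omit electrostatic and rotor noise.
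\end{abstract}

\maketitle

Extra dimensions and light bosons can modify the gravitational inverse square law (ISL) at laboratory distances~\cite{adelberger2003,murata2026}. The range of $1$--$10\um$ is of particular interest because the dark dimension scenario places a new length scale there~\cite{montero2023}. Searches are conventionally interpreted through the potential
\begin{equation}
V(r)=-\frac{GM}{r}\left(1+\alpha e^{-r/\lambda}\right),
\end{equation}
and summarized by the smallest detectable strength $\amin(\lambda)$ and by the shortest range $\lmin$ at which $\amin=1$.

Torsion balances have reached $\lmin=38.6\um$~\cite{lee2020} and set the leading limits at somewhat longer range~\cite{tan2020}. Cantilevers, microelectromechanical oscillators and levitated spheres work closer in, but remain far from $|\alpha|=1$~\cite{geraci2008,chen2016,venugopalan2026}. Atomic, cryogenic levitated and space-based searches have also been proposed~\cite{galanis2026,ren2026,paik2004}; they face different backgrounds, and we do not compare with them here. Our benchmark is the proposal of Manley \emph{et al.}~\cite{manley2024}, in which a $40\,\upmu$g silicon pad twists on a strained Si$_3$N$_4$ ribbon~\cite{pratt2023}. At a separation of $25\um$ it is projected to improve on existing limits for $3\um\lesssim\lambda\lesssim36\um$. It does not improve $\lmin$ at room temperature, and reaches $\lmin\approx10\um$ at 100~mK. A subsequent dual-mass oscillator suppressed vibration coupling 13-fold and reached its thermal limit with $Q\approx3.5\times10^6$~\cite{manley2026}.

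Here we propose a test mass made of many small bars, strung along a ribbon like beads. The design builds on two results. Bereyhi \emph{et al.} showed that the perimeter modes of a tensioned polygon avoid bending at the anchors, and measured $Q=3.6\times10^9$ in unloaded devices~\cite{bereyhi2022}. Shaniv \emph{et al.} showed that a heavy localized load introduces bending of its own, so that $Q$ saturates at a mass-independent value~\cite{shaniv2023}. Our contribution is to remove this second limit, to bound the noise that remains, and to turn the result into an ISL experiment. Arrays of small loads have previously been used to open phononic band gaps~\cite{hoj2024}, and branched suspensions to reduce the slope at a clamp~\cite{fedorov2020}. We have not found the segmentation law or the bound below in earlier work.

The mechanism is simple. A ribbon of thickness $h$, stress $\sigma$ and modulus $E$ bends only within a length $\lc=h\sqrt{E/12\sigma}$ of a rigid body~\cite{yu2012,fedorov2019}. If its slope changes by $\Delta$ across a load, it stores lossy energy $\Ten\lc\Delta^2/8$, where $\Ten$ is the tension. Replacing one kink by $N$ kinks of angle $\Delta/N$ divides this energy by $N$. For equal segments of mass $m$, the kinks limit a mode of frequency $\omega$ to (see Appendix~\ref{app:mech})
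\begin{equation}\label{eq:Qk}
Q_\mathrm{k}=\Qi\,\frac{4\Ten}{\lc m\omega^2},
\end{equation}
where $\Qi$ is the intrinsic quality factor of the film. The mass that enters is that of \emph{one segment}.

The same argument limits what any such device can achieve. Let a resonant signal accelerate the centers of mass of $J$ loads, each with amplitude at most $a$, and let $S_a$ be the thermal noise spectral density referred to $a$. For any masses, spacings and network of identical ribbons in which each load joins two collinear ribbons,
\begin{equation}\label{eq:bound}
S_a\ \ge\ \frac{\kB T\lc\,\omega^3}{\Qi\Ten J}.
\end{equation}
At fixed frequency and tension, only a larger number of segments lowers this floor.

\begin{table}[b]
\caption{\textbf{Parameters of the proposed experiment.} The film properties, span, test-mass thickness, density, closest separation and run time follow Ref.~\cite{manley2024}.}
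\label{tab:design}
\begin{ruledtabular}
\begin{tabular}{ll}
Film $h$, $\sigma$, $E$ & 40 nm, 0.85 GPa, 250 GPa\\
$\Qi$~\cite{villanueva2014}, $\lc$ & 2400, 198 nm\\
Ribbon width $w$, tension $\Ten$ & $50\um$, 1.7 mN\\
Side, tether $\ell_\mathrm{t}$, span $L$ & 6 mm, 1.5 mm, 15 mm\\
Loaded length $\ell_1$, lead $\ell_0$ & 4 mm, 1 mm\\
Pitch $p$, hinge length $b$ & $50\um$, $5\um$\\
Bar width $W$, thickness $H$ & $300\um$, $50\um$\\
Bars per side $N$, total $J$ & 80, 480\\
Bar and wheel density $\rho$ & $1.9\times10^4$ kg/m$^3$\\
Bar mass $m$, total $M$ & $12.8\,\upmu$g, 6.16 mg\\
Wheel radius, thickness & 7.5 mm, $H$\\
Separation $s_0$, run time $t$ & $25\um$, 30 days
\end{tabular}
\end{ruledtabular}
\end{table}

The proposed experiment is specified in Table~\ref{tab:design}. Six ribbons form a regular hexagon, held by a radial tether at each vertex. Three identical ribbons meet at $120^\circ$ on each small rigid node, so the tension is the same throughout. The central 4~mm of each side carries 80 tungsten bars, separated by $5\um$ hinges of bare film, and a bare lead connects each end of this section to a node. The bars extend equally on both sides of the film, and the chip is mounted vertically. Reflection in the plane of the film then decouples out-of-plane motion from in-plane stretching, even under gravity. Behind an electrostatic shield, a coaxial wheel with three dense $60^\circ$ sectors turns at 73.5~Hz. It drives the 221~Hz perimeter mode, in which neighboring sides move in opposite directions and the tethers only twist.

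This mode changes sign under a $60^\circ$ rotation of the chip. Translations and rotations of the frame transform with eigenvalues $1$ and $e^{\pm i\pi/3}$, so none of the six couples to it. The antisymmetric mode of Ref.~\cite{manley2026}, by comparison, still responds to rotation about the chip normal.

For the ring, Eq.~\eqref{eq:Qk} gives $Q_\mathrm{k}=3.3\times10^9$. An unsegmented load on the same leads would give $2.4\times10^7$. Including the twisting that the corners impose on the ribbons, we obtain $Q=2.4\times10^9$, for which $\sqrt{S_a}$ is 1.45 times the limit set by Eq.~\eqref{eq:bound}. All projections use the lower value $Q=1.5\times10^9$, which covers our estimates of gas damping, fabrication errors and the weight of the ring. At 300~K the thermal force noise is then $\sqrt{S_F}=2.6\times10^{-16}~\mathrm{N/\sqrt{Hz}}$.

Uncertainty in the calibration scale and offset dominates the projections of Ref.~\cite{manley2024}, because it spoils the subtraction of Newtonian gravity. In the ring geometry the Newtonian force varies over millimeters, so it can be removed without a fit. We measure the force amplitudes $F_0,\dots,F_3$ at separations $s_0+(0,1,6,9)\,\delta$, with $\delta=25\um$, and form
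\begin{equation}\label{eq:Z}
Z=F_0-\tfrac{27}{20}F_1+\tfrac35F_2-\tfrac14F_3 .
\end{equation}
This cancels any background that is quadratic in the separation, whatever its scale. Appendix~\ref{app:alpha} bounds the Newtonian remainder by $1.3\times10^{-19}$~N, about a quarter of the statistical error. Adding it to the $2\sigma$ threshold gives our main result,
\begin{equation}\label{eq:main}
\amin=\frac{2.7\,(\upmu\mathrm{m}/\lambda)^2\;e^{s_0/\lambda}}{(1-e^{-H/\lambda})^2\,g(\lambda)},
\end{equation}
where $g=1-\tfrac{27}{20}y+\tfrac35y^6-\tfrac14y^9$ and $y=e^{-\delta/\lambda}$.

\begin{table*}[t]
\caption{\textbf{Projected $2\sigma$ sensitivity at 300~K.} The first three rows are thermal floors, Eq.~\eqref{eq:floor}, for which all 30 days are spent at $25\um$ and backgrounds are ignored. The two pads of Ref.~\cite{manley2024} are also granted an ideally phased source. The last row includes the removal of Newtonian gravity and of an unknown offset.}
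\label{tab:results}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
 & $\sqrt{S_a}$ (m\,s$^{-2}/\sqrt{\rm Hz}$) & $\lambda=3\um$ & $5\um$ & $10\um$ & $20\um$ & $30\um$ & $50\um$\\
\hline
Silicon pad, floor & $2.8\times10^{-9}$ & $1.6\times10^4$ & 200 & 4.3 & 0.36 & 0.13 & 0.057\\
Tungsten pad, floor & $5.8\times10^{-10}$ & $3.3\times10^3$ & 42 & 0.88 & 0.074 & 0.028 & 0.012\\
Ring, floor & $6.1\times10^{-11}$ & 350 & 4.5 & 0.093 & 0.0078 & 0.0029 & 0.0012\\
\hline
Ring, full analysis [Eq.~\eqref{eq:main}] & & $1.3\times10^3$ & 16 & 0.38 & 0.046 & 0.025 & 0.022
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{tab:results} compares the ring with the torsion pads. Its thermal floor is lower by factors of 46 (silicon) and 9.5 (tungsten) at every tabulated range. The full analysis gives $\lmin=8.1\um$. At $\lambda=30\um$ it gives $\amin=0.025$, whereas the published silicon projection exceeds 1. If the noise is rescaled with temperature at fixed $Q$, as in Ref.~\cite{manley2024}, and the step is reduced to $\delta=10\um$, we find $\lmin=5.7\um$ at 4~K and $4.5\um$ at 100~mK.

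The reach degrades slowly if these targets are missed. At the $52\um$ separation already achieved in Ref.~\cite{lee2020}, the room temperature ring gives $\lmin=13\um$. At $s_0=25\um$, it gives $11.5\um$ with the $Q=6\times10^7$ assumed in Ref.~\cite{manley2024}, and $15\um$ with $Q=10^7$.

Part of the gain comes from the larger mass, and a rigid pad could also be enlarged. In our model, however, a rigid pad twisting on a straight clamped ribbon, with stress-dominated stiffness, has $Q\le\Qi L/2\lc=9\times10^7$. A pad with the mass of the ring could therefore match its thermal noise only below about 15~Hz, where isolation is much harder. Segmentation keeps the low noise at 221~Hz. We do not claim that the ring is optimal among all sensors.

No device has been built or simulated, and several challenges remain. The adopted $Q$ is below that measured for unloaded polygons, but two orders of magnitude above that of the loaded ribbons in Refs.~\cite{manley2024,manley2026}. It assumes that the bars are rigid and lossless. The wheel and shield must be flat to a few micrometers over 15~mm. Patch potentials and electrical loss are not modeled, here or in the benchmark projection, and they matter more for a quieter sensor. With a 2\% mismatch between sides, frame vibration must be below $4\times10^{-9}~\mathrm{m\,s^{-2}/\sqrt{Hz}}$, some 160 times lower than the unisolated level reported at 71.5~Hz in Ref.~\cite{manley2024}. Any rotor-synchronous frame acceleration that survives Eq.~\eqref{eq:Z} must be below about $10^{-11}~\mathrm{m\,s^{-2}}$, which calls for separate supports for the rotor and chip. The readout requirement is mild: with feedback damping, an imprecision of $3\times10^{-13}~\mathrm{m/\sqrt{Hz}}$ resolves the thermal noise within 0.01~Hz of resonance.

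In summary, segmenting a test mass lifts the ceiling that mass loading places on dissipation dilution. On a soft-clamped hexagon, this yields a milligram-scale sensor that nearly saturates Eq.~\eqref{eq:bound} and rejects rigid frame motion. If technical noise can be held below its thermal noise, it would test gravitational-strength forces at $8\um$ without cryogenics, nearly five times shorter in range than the present limit. A natural first experiment is to measure the scaling $Q\propto N$ in a series of rings with equal mass.

\appendix
\setcounter{secnumdepth}{2}

\section{Derivation of the projected sensitivity}\label{app:alpha}
We first calculate the Yukawa force on the ring, then bound the Newtonian background, and finally combine the two. From Appendix~\ref{app:mech}, the mode shape on side $i$ is $(-1)^iu(x)$, with $u=\cos kx$ for $|x|\le\ell_1/2$ and $\chi\equiv k\ell_1/2=1.0769$. Angle brackets denote averages over this interval, so that
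\begin{equation}
\langle u\rangle=\frac{\sin\chi}{\chi}=0.818,\quad
\langle u^2\rangle=\frac12+\frac{\sin2\chi}{4\chi}=0.694 .
\end{equation}

\subsection{Yukawa signal}
We use polar coordinates $(R,\varphi)$ about the wheel axis. The part of the wheel density that oscillates at three times the rotation rate $\Omega$ is $(2\rho/\pi)\cos3(\varphi-\Omega t)$, taking the light sectors to be empty.

A sheet with surface density $\Sigma$ and lateral wavenumber $q$ produces a normal Yukawa acceleration $2\pi G\alpha\Sigma\exp(-z\sqrt{\lambda^{-2}+q^2})$ at height $z$. Here $\nabla^2\cos3\varphi=-(3/R)^2\cos3\varphi$, so the leading fractional correction to the $q=0$ result is $z\lambda(3/R)^2/2$. It is about 0.3\% or less for $\lambda\le50\um$ and $z\le350\um$, and we drop it. The rim lies at least 1.79~mm from every bar, so its effect is exponentially small.

Integrating through the wheel and averaging through a bar gives the acceleration $(2/\pi)\,\alpha\,a(s)\cos3(\varphi-\Omega t)$, where
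\begin{equation}
a(s)=2\pi G\rho\,\frac{\lambda^2}{H}\,e^{-s/\lambda}\left(1-e^{-H/\lambda}\right)^2 .
\end{equation}
The sign $(-1)^i$ of the mode matches that of the drive, so the six sides add. The modal force amplitude is $\alpha F_\mathrm{Y}$, with
\begin{equation}
F_\mathrm{Y}(s)=\frac2\pi M\xi\,a(s),\qquad \xi=\langle u\cos3\varphi\rangle .
\end{equation}
On a side, $\varphi=\arctan(x/R_0)$ with apothem $R_0=5.196$~mm. Since $|\varphi|\le|x|/R_0$, setting $\chi'=3\ell_1/2R_0=1.155$ gives
\begin{equation}
\xi\ge\frac{\sin(\chi'-\chi)}{2(\chi'-\chi)}+\frac{\sin(\chi'+\chi)}{2(\chi'+\chi)}=0.676 .
\end{equation}
We use this lower value, for which
\begin{equation}\label{eq:FY}
F_\mathrm{Y}=4.22\times10^{-19}\,\mathrm{N}\left(\frac{\lambda}{\upmu\mathrm{m}}\right)^{2}e^{-s/\lambda}\left(1-e^{-H/\lambda}\right)^2 .
\end{equation}

\subsection{Newtonian background}
We write each layer of the wheel as an infinite sheet $\Sigma\cos3\varphi$, minus the part beyond the rim. The normal field of the infinite sheet is the bounded harmonic function with boundary value $2\pi G\Sigma\cos3\varphi$, namely
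\begin{equation}
2\pi G\Sigma\cos3\varphi\,f(z/R),\quad f(\zeta)=\left(\sqrt{1+\zeta^2}-\zeta\right)^3 .
\end{equation}
With $\tau=\zeta/\sqrt{1+\zeta^2}\in[0,1)$, differentiation gives
\begin{equation}
|f'''|=(24+27\tau+9\tau^2)(1-\tau)^3\le24 .
\end{equation}
Every bar lies at $R\ge R_1=5.04$~mm, so the third $z$ derivative of this field is at most $2\pi G\Sigma\times24/R_1^3$.

The part beyond the rim lies at lateral distance $D\ge D_1=1.79$~mm. For a source point at distance $r\ge D$, the Legendre polynomial $P_4$ gives $|\partial_z^4r^{-1}|=24|P_4(z/r)|/r^5\le9/D^5$, because $|P_4|\le3/8$ for $z/r\le1/2$. Integrating over $D\ge D_1$ bounds its contribution by $2\pi G\Sigma\times3/D_1^3$.

The layers sum to $\Sigma=2\rho H/\pi$. Summing over the bars, the Newtonian modal force obeys
\begin{align}
|F_\mathrm{G}'''(s)|&\le4G\rho HM\langle u\rangle\left(\frac{24}{R_1^3}+\frac{3}{D_1^3}\right)\nonumber\\
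&=1.28\times10^{-15}\,\mathrm{N}\times0.71~\mathrm{mm}^{-3}.\label{eq:F3}
\end{align}

\subsection{Estimator}
Following Ref.~\cite{manley2024}, the data are $A[F_\mathrm{G}(s_i)+\alpha F_\mathrm{Y}(s_i)+\text{noise}]+B$, with a constant uncertain scale $A$, an unknown constant offset $B$, and known separation increments.

The weights $c_i$ in Eq.~\eqref{eq:Z} and the steps $n_i=0,1,6,9$ satisfy $\sum c_in_i^l=0$ for $l=0,1,2$, and $\sum c_in_i^3=-54$. Thus $Z$ is a multiple of a third divided difference. The offset cancels. By the mean value theorem for divided differences, the Newtonian part is $-9\delta^3F_\mathrm{G}'''$ at some intermediate separation. Equation~\eqref{eq:F3} bounds its magnitude by
\begin{equation}
\beta=1.3\times10^{-19}\,\mathrm{N}\,(\delta/25\um)^3 .
\end{equation}
The Yukawa part is $\alpha g(\lambda)F_\mathrm{Y}(s_0)$.

A measurement of duration $t_i$ has variance $S_F/t_i$, where
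\begin{equation}
S_F=4\kB TM\langle u^2\rangle\,\omega/Q=6.54\times10^{-32}~\mathrm{N^2/Hz}.
\end{equation}
The standard allocation $t_i\propto|c_i|$~\cite{elfving1952} gives
\begin{equation}
\delta Z=\sum_i|c_i|\sqrt{S_F/t}=5.08\times10^{-19}\,\mathrm{N},
\end{equation}
since $\sum|c_i|=3.2$. We define
\begin{equation}
\amin=\frac{2\,\delta Z+\beta}{g(\lambda)F_\mathrm{Y}(s_0)},
\end{equation}
which with Eq.~\eqref{eq:FY} is Eq.~\eqref{eq:main}.

Errors in $A$, $s_0$ or the bar dimensions rescale the value inferred for a real signal, but do not spoil the cancellation. The constancy of $A$ and the increments does matter. The Newtonian force is about $10^{-15}$~N, with slope about $6\times10^{-19}~\mathrm{N}/\upmu\mathrm{m}$. A gain difference of $10^{-4}$ between separations, or an increment error of $0.1\um$, shifts $Z$ by up to about $0.3\,\delta Z$.

\subsection{Comparison with torsion pads}
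For the ring, $S_a=S_F/(M\xi)^2$. The pads of Ref.~\cite{manley2024} have the same thickness $H$, so the same $a(s)$ applies. We grant them a normal acceleration of amplitude $2\alpha a/\pi$ with the ideal sign at every point. A pad of mass $m_\mathrm{p}$ and width $w_y$ then feels a torque $(2\alpha a/\pi)\,m_\mathrm{p}w_y/4$, and its moment of inertia is at least $m_\mathrm{p}w_y^2/12$. Hence
\begin{equation}\label{eq:pad}
S_a\ge\frac{16\kB T\omega}{3m_\mathrm{p}Q}.
\end{equation}
We use the published $Q=6\times10^7$, with $40\,\upmu$g at 137~Hz for silicon and $326\,\upmu$g at 48~Hz for tungsten. The floors in Table~\ref{tab:results} are
\begin{equation}\label{eq:floor}
\alpha_\mathrm{floor}=\frac{\pi\sqrt{S_a/t}}{a(s_0)} .
\end{equation}
Setting $m_\mathrm{p}=M$ and $Q=9\times10^7$ in Eq.~\eqref{eq:pad} gives the 15~Hz break-even frequency in the main text.

\section{Mechanical model of the segmented ring}\label{app:mech}
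We treat the ribbons as massless thin plates under uniform tension, clamped to rigid bars and nodes. Only the elastic energy $U_E$ is lossy, with loss angle $1/\Qi$~\cite{fedorov2019}. For a mode with total energy $U$ at unit amplitude, the fluctuation-dissipation theorem~\cite{saulson1990} gives
\begin{equation}\label{eq:FDT}
Q=\Qi\frac{U}{U_E},\qquad S_F=\frac{8\kB T\,U_E}{\Qi\,\omega}.
\end{equation}

\subsection{Boundary layers}
Let $u$ be the deflection of a ribbon, $\phi$ its twist, and $r_w^2=w^2/12$. Neglecting Poisson's ratio,
\begin{align}
U&=\frac{\Ten}{2}\int\left(u'^2+r_w^2\phi'^2\right)dx+U_E,\\
U_E&=\frac{\Ten\lc^2}{2}\int\left(u''^2+r_w^2\phi''^2+2\phi'^2\right)dx .
\end{align}
Within a rigid body $u''=\phi'=0$. For uniform twist, these energies reproduce the tensile and elastic stiffnesses of Ref.~\cite{manley2024}.

On a free segment, $\lc^2u''''=u''$. The slope therefore has a constant plateau value, and the transverse force is $\Ten$ times that value. A mismatch $\psi$ with the slope of an adjoining body decays as $\psi e^{-x/\lc}$ and stores
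\begin{equation}\label{eq:layer}
U_E=\Ten\lc\psi^2/4 .
\end{equation}
Neighboring layers do not overlap, since $b/\lc=25$.

Twist behaves in the same way, up to terms of relative order $\lc^2/r_w^2\sim10^{-4}$. A segment of length $l$ with plateau twist rate $\kappa$ carries a torque $\Ten r_w^2\kappa$, turns through $\kappa(l-2\lc)$, and stores
\begin{equation}\label{eq:twist}
U_E\simeq\tfrac12\Ten\lc\kappa^2\left(r_w^2+2\lc l\right).
\end{equation}
Dividing by the tensile energy $\Ten r_w^2\kappa^2l/2$, with $l\le L/2$, gives the ceiling $Q\le\Qi L/2\lc$ for a rigid torsion pad.

\subsection{Segmentation law and noise bound}
Let load $j$ have mass $m_j$, displacement $u_j$ and tilt $\theta_j$. Let $u'_\mp$ be the plateau slopes before and after it, and $\Delta_j=u'_--u'_+$. Newton's law reads
\begin{equation}\label{eq:newton}
m_j\omega^2u_j=\Ten\Delta_j .
\end{equation}
By Eq.~\eqref{eq:layer}, its two boundary layers store
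\begin{equation}
\frac{\Ten\lc}{4}\left[(\theta_j-u'_-)^2+(\theta_j-u'_+)^2\right]\ge\frac{\Ten\lc\Delta_j^2}{8},
\end{equation}
with equality when $\theta_j$ is the mean of the two slopes. Torque balance enforces this equality when rotary inertia is negligible. All other elastic energies are nonnegative, so
\begin{equation}\label{eq:UE}
U_E\ge\frac{\lc\omega^4}{8\Ten}\sum_jm_j^2u_j^2 .
\end{equation}
For equal masses, $U=m\omega^2\sum u_j^2/2$. Equality in Eq.~\eqref{eq:UE} then gives Eq.~\eqref{eq:Qk}. A single load between two leads has $m\omega^2=2\Ten/\ell_0$, which gives the mass-independent value $2\Qi\ell_0/\lc$, in line with Ref.~\cite{shaniv2023}.

Now let the loads feel accelerations $|a_j|\le a$. By the Cauchy-Schwarz inequality, the modal force $F=\sum m_ja_ju_j$ obeys $F^2\le Ja^2\sum m_j^2u_j^2$. Inserting Eqs.~\eqref{eq:FDT} and \eqref{eq:UE} into $S_a=S_Fa^2/F^2$ proves Eq.~\eqref{eq:bound}. The bound does not cover signals that act as a torque on a single body. For Table~\ref{tab:design} at 300~K, it is $\sqrt{S_a}\ge3.3\times10^{-11}~\mathrm{m\,s^{-2}/\sqrt{Hz}}$.

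\subsection{Perimeter mode}
Let $b'=b-2\lc$. Continuity between adjacent bars requires
\begin{equation}
u_{j+1}-u_j=\tfrac12(p-b')(\theta_j+\theta_{j+1})+b'u'_{j+1/2}.
\end{equation}
Rotary inertia changes $\theta_j$ by a fraction of order $k^2H^2$. Together with Eq.~\eqref{eq:newton}, this gives $u_j=\cos kx_j$ and
\begin{equation}
m\omega^2=\Ten k^2p ,
\end{equation}
with relative corrections of order $(kp)^2=(kH)^2=7\times10^{-4}$.

The mode is odd under reflection through each tether, so the nodes do not translate and the tethers do not bend. The leads are straight, with slope $u_0'=k\sin\chi$, and vanish at the nodes if $\cos\chi=\ell_0u_0'$. Thus
\begin{equation}
\chi\tan\chi=\ell_1/2\ell_0=2 .
\end{equation}
This gives $\chi=1.0769$, $k=538~\mathrm{m^{-1}}$, $\omega=1386~\mathrm{s^{-1}}$ and $Q_\mathrm{k}=4\Qi/\lc k^2p=3.35\times10^9$. The kink energy per side is $\Ten\lc\Lambda/8$, where
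\begin{equation}
\Lambda=Nk^4p^2\langle u^2\rangle=0.0519\,u_0'^2 .
\end{equation}

\subsection{Twisting at the corners}
Each node turns about its tether by $u_0'/\cos30^\circ$. This twists the ends of the adjoining sides by $\phi_0=u_0'\tan30^\circ$, symmetrically about their midpoints. Twisting holds only $10^{-4}$ of the total energy, so it can be treated as driven by the flexural motion. It is nevertheless significant for the loss, as noted for wide unloaded polygons in Ref.~\cite{bereyhi2022}.

We attach the ribbons a distance $d=50\um$ from each node center, leaving free lengths $\ell_0'=950\um$ and $\ell_\mathrm{t}'=1450\um$. With $r_g^2=(W^2+H^2)/12$, the bars obey
\begin{align}
m\omega^2r_g^2\phi_j&=\Ten r_w^2\left(\kappa_{j-1/2}-\kappa_{j+1/2}\right),\\
\phi_{j+1}-\phi_j&=b'\kappa_{j+1/2}.
\end{align}
The symmetric solution is $\kappa=\kappa_0\sin k_\phi x/\sin\chi_\phi$, where
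\begin{equation}
k_\phi=k\,\frac{r_g}{r_w}\sqrt{\frac{b'}{p}}=994~\mathrm{m^{-1}},\quad \chi_\phi=\frac{k_\phi\ell_1}{2}=1.99 .
\end{equation}
The leads carry the twist rate $\kappa_0$, and matching the end angle gives
\begin{equation}
\kappa_0=\frac{\phi_0}{\ell_0'-(b'/pk_\phi)\cot\chi_\phi}=\frac{\phi_0}{991\um}.
\end{equation}
The denominator vanishes at $\chi_\phi=0.43$ and $3.20$. The bar width was chosen to lie between these resonances, so that the leads act as torsional isolators.

The tether has twist rate $\kappa_\mathrm{t}=u_0'/(\ell_\mathrm{t}'\cos30^\circ)$. The twisting torques on a node total $\Ten r_w^2(\kappa_\mathrm{t}+\kappa_0)$. They are balanced by the torque $\sqrt3\,\Ten d\psi$ from a slope mismatch on the two leads, so $\psi=3.3\times10^{-3}u_0'$.

Equations~\eqref{eq:layer} and \eqref{eq:twist} now give each remaining energy per side, relative to the kink energy:
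\begin{align}
\text{hinges:}&\quad \frac{4N\kappa_0^2(r_w^2+2\lc b)\langle\sin^2k_\phi x\rangle}{\Lambda\sin^2\chi_\phi}=0.312,\nonumber\\
\text{leads:}&\quad 8\kappa_0^2(r_w^2+2\lc\ell_0')/\Lambda=0.031,\nonumber\\
\text{tether:}&\quad 4\kappa_\mathrm{t}^2(r_w^2+2\lc\ell_\mathrm{t}')/\Lambda=0.038,\nonumber\\
\text{node:}&\quad 4\psi^2/\Lambda=0.001 .
\end{align}
Therefore $Q=Q_\mathrm{k}/1.38=2.4\times10^9$.

\subsection{Estimates of additional loss}
The following are leading-order estimates, used only to choose a margin. Losses are again quoted relative to the kink loss.

\emph{Unequal sides.} Let side $i$ have a fractional error $\epsilon_i$ in $m/\Ten$, with mean $\bar\epsilon$ and rms spread $\epsilon$. The end displacement of a side, $\cos\chi-k\ell_0\sin\chi$, has derivative $-0.85$ with respect to $\ln k^2$. Writing the node displacements as $(-1)^iv_i$ gives
\begin{equation}
v_{i+1}-v_i=1.7(\epsilon_i-\bar\epsilon).
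\end{equation}
The mean of $v_i$ vanishes at first order by symmetry, so $v_\mathrm{rms}\le1.7\epsilon$. Bending at the anchors then adds $2v_\mathrm{rms}^2/\ell_\mathrm{t}^2\Lambda\le220\epsilon^2$, or 0.09 for $\epsilon=2\%$. The mass that couples to normal frame acceleration is $\Ten|\sum(-1)^iv_i|/\ell_\mathrm{t}\omega^2\le0.72\,\epsilon M\xi$, which sets the vibration requirements in the main text.

\emph{Weight.} Gravity $g_0$ changes the tensions by about $Mg_0/3\Ten\approx1\%$, within the preceding allowance. It also offsets the line of tension from the ribbon axis by $y_0(x)$. On a horizontal side,
\begin{equation}
y_0''-y_0/L_\mathrm{b}^2=-mg_0/p\Ten ,
\end{equation}
where $L_\mathrm{b}=w\sqrt{Ep/12\sigma b}=0.78$~mm. In the leads, $L_\mathrm{b}=0.25$~mm and the load term is absent. Matching to a decaying solution there gives $y_0\approx0.91\um\,[1-0.118\cosh(x/L_\mathrm{b})]$.

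Inertial forces acting at this offset drive twist according to $\kappa''+k_\phi^2\kappa=(k^2/r_w^2)(y_0u)'$. The leading nonconstant Fourier component of $y_0u$ has wavenumber $k_1=2\pi/\ell_1$ and amplitude $f_1\approx0.3\um$. Treating the ends as free, it adds
\begin{equation}
\frac{2f_1^2k_1^2}{r_w^2p^2\langle u^2\rangle(k_1^2-k_\phi^2)^2}\approx0.6
\end{equation}
on a horizontal side, or 0.3 averaged over the hexagon. Cross terms with the corner twist cancel between opposite sides. Centering the bars on the line of tension would remove this loss. Separately, an out-of-plane offset of the bars' centers of mass rolls a horizontal side and moves its edges by about twice that offset, so the bars should be balanced to $0.5\um$.

\emph{Gas.} In the diffusion model of molecular squeeze-film damping~\cite{suijlen2009}, the damping rate at pressure $P$ is about $P\tau_\mathrm{e}/(d_\mathrm{s}\rho H)$. Here $d_\mathrm{s}$ is the gap to the shield, $\bar v$ is the mean molecular speed, and $\tau_\mathrm{e}\approx W^2/2d_\mathrm{s}\bar v$ is the escape time from under a strip. For $d_\mathrm{s}=12\um$ and nitrogen at $10^{-7}$~Pa, the rate is $7\times10^{-8}~\mathrm{s^{-1}}$, which adds 0.17.

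The total is about $1.38+0.09+0.3+0.17=1.94$. The adopted $Q=1.5\times10^9$ corresponds to 2.23.

\end{document}
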